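\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\HH}{{\mathrm H}}
\newcommand{\hh}{{\mathrm h}}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}

\title[Stable restrictions on quadric 3-folds]{A short proof of the refined
stable restriction theorem on quadric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Refining a theorem of Ein and Sols [\emph{Nagoya Math. J.} 96, 11--22 (1984)],
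Coand\u{a} and Faenzi [arXiv:1112.3572] determined the stable rank 2 vector
bundles on a smooth quadric threefold which lose their stability on a whole
hypersurface of hyperplane sections. We give a short proof of their result,
valid for smooth and singular sections at once. For odd determinant it rests
on a B\'ezout inequality for a single section on the flag variety of lines.
For even determinant it rests on a first order computation and a bound for
the order of a jumping line.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a stable vector bundle of rank 2 on a smooth quadric
$Q\subset\PP^4$, twisted so that $\det E\simeq\cO_Q(c_1)$ with
$c_1\in\{0,-1\}$, and let $c_2$ be the degree of its second Chern class. Each
point $h$ of the dual space $\PP^{4\vee}$ defines a hyperplane $H$ and a
quadric surface $Q_h:=H\cap Q$. We are concerned with the set of those $h$ for
which $E|_{Q_h}$ is not stable. Two kinds of bundles play a special role. The
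first are the pull-backs of null-correlation bundles by the projection
$\pi_x:Q\to\PP^3$ from a point $x\notin Q$. The second are the extensions
\begin{equation}\label{ext}
0\longrightarrow\cO_Q(-1)\longrightarrow E\longrightarrow\cI_Y
\longrightarrow 0
\end{equation}
in which $Y$ is a union of disjoint lines. A single line gives the
\emph{spinor bundle} $\cS$, which splits as $\cO(-1,0)\oplus\cO(0,-1)$ on
every smooth $Q_h$.

On $\PP^3$, Barth \cite{Ba77} showed that a stable rank 2 bundle other than a
null-correlation bundle stays stable on a general plane, and Coand\u{a}
\cite{Co92} found the bundles whose non-stable planes fill a surface. The
analogue of Barth's theorem on $Q$ is due to Ein and Sols \cite{ES84}.
Coand\u{a} and Faenzi \cite{CF11}, who noticed that $\cS$ is an exception to
it, obtained the following refinement.

\begin{thm}\label{T:main}
Assume that $E\not\simeq\cS$. Let $\Sigma\subset\PP^{4\vee}$ be an irreducible
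hypersurface such that $E|_{Q_h}$ is not stable for general $h\in\Sigma$. Then
one of the following holds:

\emph{(i)} $c_1=0$, and there is a point $x\in\PP^4\setminus Q$ such that
$\Sigma=x^\vee$ and $E\simeq\pi_x^*N$ for a null-correlation bundle $N$;

\emph{(ii)} $c_1=-1$, and there is a smooth hyperplane section $Q_0$ such that
$\Sigma=Q_0^\vee$ and $E$ is an extension \eqref{ext} with $Y$ a union of
disjoint lines on $Q_0$.
\end{thm}

For $\Sigma\neq Q^\vee$ this is the main theorem, Thm.~1.1, of \cite{CF11}.
(The bundle $\cS$ has the form described in (ii), but it satisfies the
hypothesis for every $\Sigma$, so it must be set aside in the assertion about
$\Sigma$.) We allow $\Sigma=Q^\vee$, and so we also obtain
\cite[Thm.~1.2]{CF11} on tangent hyperplanes; for its version with reflexive
sheaves see Remark~\ref{R:reflexive}. As stability is an open condition, one
gets:

\begin{corol}
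If $E$ is neither $\cS$ nor one of the bundles in \emph{(i)} and \emph{(ii)},
then $E|_{Q_h}$ is stable for all $h$ outside a closed subset of codimension
$\geq2$.
\end{corol}

The proof in \cite{CF11} first uses the Standard Construction of
\cite{VdV72,GM75,Ba77} to find a line of maximal jumping order on the general
section in $\Sigma$. It then studies the family of these lines, finds an
unstable section, and recovers $E$ by an elementary transformation. (Ellia and
Gruson \cite{EG14} later followed a similar route on $\PP^3$.) It relies on
the restriction theorem of Ein and Sols, on a study of restrictions to conics
and of the non-semistable sections, on Benoist's Bertini theorem \cite{Be11},
and on the classification of the bundles with $c_2=2$ \cite{SSW91,OS94}. The
hyperplanes through a point of $Q$ and the tangent hyperplanes each need a
further argument.

We keep only the first of these steps, and only for $c_1=0$. Beyond standard
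facts, our one input is the Grauert--M\"ulich theorem for lines, recalled in
Section~\ref{S:lines}. In Section~\ref{S:odd} we treat $c_1=-1$: the trivial
summands of $E$ on the general lines define a section on the flag variety, the
hypothesis forces it to vanish to high order over a curve, and B\'ezout's
theorem shows that this curve is a line. In Section~\ref{S:even} we treat
$c_1=0$: there a count of zeros shows that the lines of maximal jumping order
cannot occur.

Several ideas are borrowed. Lemma~\ref{L:nonstable} is a form of
\cite[Lemma~4.1, Prop.~6.3]{CF11}, and the pencil in
Proposition~\ref{P:odd} also appears in \cite[Prop.~5.12]{CF11}.
Proposition~\ref{P:collinear} is the counterpart of \cite[Prop.~5.8]{CF11}.
Its proof is Barth's differentiation argument, written in terms of an
obstruction class in the spirit of Strano's method \cite{St88,Co97}. The
savings come mainly from Lemmas~\ref{L:mult}, \ref{L:line} and~\ref{L:jump}.

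\subsection*{Notation and conventions}
(i) The ground field is $\CC$. Stability means slope stability with respect to
$\cO(1)$. In particular $\HH^0(E)=0$.

(ii) $x^\vee$ is the set of hyperplanes through a point $x$, and $X^\vee$ is
the dual of a smooth subvariety $X\subset\PP^4$.

(iii) Let $W=\HH^0(\cO_{\PP^3}(1))$. The \emph{null-correlation bundle} of a
symplectic form $\omega$ on $W$ is the quotient of
$\Omega_{\PP^3}(1)\subset W\otimes\cO$ by the radical of the restriction of
$\omega$.

(iv) From now on $E$ and $\Sigma$ satisfy the hypotheses of
Theorem~\ref{T:main}.

\section{Lines on a quadric threefold}\label{S:lines}

\subsection{The flag variety}
We recall the classical Klein correspondence (cf.\ \cite{Ott88,OS94}). The
quadric $Q$ is the variety of lines of $\PP^3$ that are isotropic for a fixed
symplectic form, and $\cS$ is its tautological subbundle. The flag variety
$F:=\PP(\cS)$ has two $\PP^1$-bundle structures
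\[
Q\overset{p}{\longleftarrow}F\overset{q}{\longrightarrow}\PP^3 ,
\]
and $q$ is the family of all lines on $Q$: a point $\ell\in\PP^3$ corresponds
to the line $L:=p(q^{-1}(\ell))$. We put $F_A:=q^{-1}(A)$ for $A\subset\PP^3$,
and
\[
E\tw{k}:=p^*E\otimes q^*\cO(k),\qquad \mu:=c_1(p^*\cO(1)),\qquad
\lambda:=c_1(q^*\cO(1)).
\]
One has $\mu^3\lambda=\mu^2\lambda^2=2$. We use three further facts.

\smallskip
(a) $\HH^0(E\tw{k})=0$ for $k\leq0$, and
$\HH^0(E\tw{1})=\operatorname{Hom}(\cS,E)$.

(b) Let $\Lambda\subset\PP^3$ be a line. If it is not isotropic, $p$ maps
$F_\Lambda$ isomorphically onto a smooth hyperplane section, whose two rulings
are parametrized by $\Lambda$ and $\Lambda^\perp$. If it is isotropic,
$F_\Lambda$ is the blow-up of a singular hyperplane section at its vertex. In
both cases we call $\Lambda$ a \emph{ruling} of the section. The resulting map
from the Grassmannian of lines of $\PP^3$ to $\PP^{4\vee}$ is a double
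covering.

(c) The plane $P=\ell^\perp$ parametrizes the lines that meet $L$. The map
$p:F_P\to Q$ is the blow-up of $L$, and $q:F_P\to P$ is the projection from
$L$. Hence $\HH^0(F_P,E\tw{k})=0$ for $k\leq0$, and
$\HH^0(F_P,E\tw{1})=\HH^0(\cI_L\otimes E(1))$.

\subsection{Non-stable restrictions}
The Grauert--M\"ulich theorem on $Q$ reads as follows.

\begin{thm}[{\cite[Prop.~1.3]{ES84}}]\label{T:gm}
A stable rank $2$ reflexive sheaf on $Q$ with $c_1\in\{0,-1\}$ restricts to
$\cO_L\oplus\cO_L(c_1)$ on a general line $L$.
\end{thm}

The lines on which $E$ splits otherwise are its \emph{jumping lines}. They
form a proper closed subset $J\subset\PP^3$.

\begin{lem}\label{L:nonstable}
Let $h\in\Sigma$ be general. Then no ruling of $Q_h$ lies in $J$, and for some
ruling $\Lambda$ of $Q_h$ there is a morphism
$q^*\cO_\Lambda(b)\to p^*E|_{F_\Lambda}$ with finitely many zeros and with
$c_1\leq b\leq0$.
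\end{lem}

\begin{proof}
The first assertion holds because $\dim\Sigma=3$, while $J$ contains at most a
2-dimensional family of lines. Let $\Lambda$ be a ruling of $Q_h$. A
destabilizing subsheaf gives, after pull-back and saturation, a line bundle
$A$ on $F_\Lambda$ with $A\cdot\mu\geq c_1$ and a morphism $A\to p^*E$ with
finitely many zeros. Let $f$ be a general fibre of $F_\Lambda\to\Lambda$. If
$Q_h$ is smooth then $\mu=f+f'$, with $f'$ a general line of the other ruling.
If it is a cone then $\mu=2f+f'$, with $f'$ the exceptional curve. On $f$ and
on $f'$ the bundle $p^*E$ has no summand of positive degree, so
$A\cdot f\leq0$ and $A\cdot f'\leq0$. As $A\cdot\mu\geq-1$, we get
$A\cdot f=0$, after exchanging the rulings if necessary in the smooth case.
Thus $A=q^*\cO_\Lambda(b)$ with $b=A\cdot f'=A\cdot\mu$.
\end{proof}

\section{Restrictions of bundles with $c_1=-1$}\label{S:odd}

Assume that $c_1=-1$. By Theorem~\ref{T:gm} the sheaf $q_*p^*E$ has rank 1, so
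$E\tw{k}$ has sections for $k\gg0$. Let $k$ be the least integer for which it
has a non-zero section $\sigma$. A non-zero morphism $\cS\to E$ would be an
isomorphism, by stability. Hence $k\geq2$ by (a).

On a general fibre of $q$, $\sigma$ is a non-zero section of
$\cO\oplus\cO(-1)$, so it has no zero there. A divisor on which $\sigma$
vanishes would therefore be the preimage of a surface in $\PP^3$, and dividing
by the equation of this surface would lower $k$. So $\sigma$ vanishes on no
divisor, and the closed set
\[
\Gamma:=\{\ell\in\PP^3 \mid \sigma|_{F_\ell}=0\}
\]
has dimension $\leq1$.

\begin{lem}\label{L:mult}
There is an irreducible curve $C\subset\Gamma$ such that $\sigma$ has
multiplicity $\geq k-1$ at every point of $F_C$, and every $Q_h$ with
$h\in\Sigma$ has a ruling that meets $C$.
\end{lem}

\begin{proof}
The condition $\HH^0(F_\Lambda,E\tw{1})\neq0$ is closed in $\Lambda$. By
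Lemma~\ref{L:nonstable} it holds on an irreducible 3-dimensional family $K$ of
lines which maps onto $\Sigma$. For general $\Lambda\in K$, the direct image
of $E\tw{1}|_{F_\Lambda}$ on $\Lambda$ is then a line bundle of degree
$\geq0$, so that of $E\tw{k}|_{F_\Lambda}$ has degree $\geq k-1$. Hence
$\sigma|_{F_\Lambda}$ vanishes on at least $k-1$ fibres, counted with
multiplicities. In particular $\Lambda$ meets $\Gamma$.

The lines through a point depend on only two parameters, so $K$ is the family
of all lines meeting some irreducible curve $C\subset\Gamma$. The lines joining
two points of $\Gamma$ also depend on at most two parameters. Therefore, for
general $\ell\in C$ and general $\Lambda\ni\ell$, the section
$\sigma|_{F_\Lambda}$ vanishes to order $\geq k-1$ along the single fibre
$F_\ell$. By semicontinuity this is true for all $\ell\in C$ and all
$\Lambda\ni\ell$. Since $q$ is locally trivial, it means that $\sigma$ has
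multiplicity $\geq k-1$ at each point of $F_C$.
\end{proof}

\begin{lem}\label{L:line}
The curve $C$ is a line, and for every $\ell\in C^\perp$ some non-zero section
of $E(1)$ vanishes on $L$.
\end{lem}

\begin{proof}
Let $d=\deg C$, so that $F_C$ has class $d\lambda^2$. The zero cycle of
$\sigma$ represents $c_2(E\tw{k})$ and contains $F_C$ with multiplicity at
least $(k-1)^2$. Intersecting with $\mu^2$, where $\mu$ is nef, we get
\[
2d(k-1)^2\ \leq\ \bigl(p^*c_2(E)-k\mu\lambda+k^2\lambda^2\bigr)\mu^2
\ =\ 2k(k-1).
\]
Thus $d(k-1)\leq k$. In particular $d\leq2$, and $C$ is a plane curve.

Let $P=\ell^\perp$ be any plane containing $C$. The restriction
$\sigma|_{F_P}$ is non-zero, and it is divisible by the $(k-1)$-st power of the
equation of $C$ in $P$. Hence
\[
\HH^0\bigl(F_P,E\tw{k-d(k-1)}\bigr)\neq0 .
\]
By (c) this forces $d(k-1)<k$, that is, $d=1$, and then
$\HH^0(\cI_L\otimes E(1))\neq0$.
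\end{proof}

\begin{prop}\label{P:odd}
If $c_1=-1$, then $E$ and $\Sigma$ are as in Theorem~\ref{T:main}\emph{(ii)}.
\end{prop}

\begin{proof}
As $\HH^0(E)=0$, a non-zero section of $E(1)$ vanishes on no surface, so it
gives an exact sequence \eqref{ext} in which $Y$ is its zero scheme. Take
$\ell_1\in C^\perp$ and a non-zero section $\tau_1$ whose zero scheme $Y_1$
contains $L_1$. Then take $\ell_2\in C^\perp$ with $L_2\not\subset Y_1$, and a
non-zero section $\tau_2$ vanishing on $L_2$. Since $\tau_2\notin\CC\tau_1$,
the sequence of $\tau_1$ shows that the linear form $\tau_1\wedge\tau_2$ is
not zero. It defines a hyperplane section $Q_0$, which contains the zero scheme
of every member of the pencil $\langle\tau_1,\tau_2\rangle$.

Suppose that $Q_0$ is a cone. The ideal of the Cohen--Macaulay curve $Y_1$ in
$Q_0$ is reflexive of rank 1, so it is a twist of $\cO_{Q_0}$ or of the ideal
of a line. Its $\HH^1$ therefore vanishes, and $\hh^0(\cO_{Y_1})=1$. By
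adjunction $\omega_{Y_1}\simeq\cO_{Y_1}(-2)$, so
$\deg Y_1=\chi(\cO_{Y_1})\leq1$. Then $Y_1$ is a line and $E\simeq\cS$, which
is excluded.

So $Q_0$ is smooth, and consequently $\tau_1$ and $\tau_2$ have no common zero.
Along $Q_0$ they generate a line subbundle of $E(1)$, and the zero schemes of
the members of $\langle\tau_1,\tau_2\rangle$ form a base point free pencil of
divisors on $Q_0$. Such a pencil is composed with a ruling, and its general
member $Y$ is a union of distinct lines of that ruling. This gives the required
extension. The ruling contains $\ell_1$ and $\ell_2$, so it is $C^\perp$, and
the other ruling of $Q_0$ is $C$. By Lemma~\ref{L:mult} every hyperplane in
$\Sigma$ contains a line of $Q_0$, and is thus tangent to $Q_0$. Hence
$\Sigma=Q_0^\vee$.
\end{proof}

\section{Restrictions of bundles with $c_1=0$}\label{S:even}

Assume now that $c_1=0$.

\subsection{The order of a jumping line}

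\begin{lem}\label{L:jump}
Let $L\subset Q$ be a line with $E|_L\simeq\cO_L(a)\oplus\cO_L(-a)$, $a>0$. If
$L$ meets a non-jumping line, then $a<c_2$.
\end{lem}

\begin{proof}
Let $P=\ell^\perp$, and let $D$ be the exceptional divisor of $F_P\to Q$. Let
$E'\subset p^*E|_{F_P}$ be the sheaf of sections whose restriction to $D$ lies
in $p^*\cO_L(a)$. A general fibre of $F_P\to P$ is a non-jumping line and meets
$D$ in one point, so $q_*E'$ has rank 1. Let $k$ be the least integer for which
$E'\otimes q^*\cO(k)$ has a non-zero section $\sigma$. By (c), $k\geq1$. As in
Section~\ref{S:odd}, $\sigma$, viewed as a section of $E\tw{k}$, vanishes on no
divisor of $F_P$. (Division by the equation of a curve in $P$ preserves the
condition along $D$, because $D$ dominates $P$.)

For a general line $\Lambda\subset P$, the zero scheme of
$\sigma|_{F_\Lambda}$ is therefore finite, of length
$c_2(E\tw{k}|_{F_\Lambda})=c_2$. The curve $F_\Lambda\cap D$ maps
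isomorphically onto both $L$ and $\Lambda$, so on it $\sigma$ is a non-zero
section of a line subbundle of degree $a+k$. Hence $a+k\leq c_2$.
\end{proof}

\subsection{Differentiating the destabilizing sections}
Using an affine chart of $\PP^{4\vee}$, we regard a small smooth affine open
subset $U\subset\Sigma$ as a variety of linear forms. Put
\[
X:=\{(y,h)\in Q\times U\mid h(y)=0\}.
\]
By Lemma~\ref{L:nonstable} and base change we may assume that, for all
$h\in U$, no ruling of $Q_h$ lies in $J$, and that $E$ has a section $s$ on $X$
whose restriction $s_h$ to each $Q_h$ has finitely many zeros.

Fix $h\in U$. The zero scheme $Z$ of $s_h$ has length $c_2$, and there is an
exact sequence
\[
0\longrightarrow\cO_{Q_h}\longrightarrow E|_{Q_h}
\xrightarrow{\,s_h\wedge\,}\cI_{Z,Q_h}\longrightarrow0 .
\]
For $m\geq1$ the sheaf $\cO_{Q_h}(-m)$ has no $\HH^0$ and no $\HH^1$. So
$\HH^0(E|_{Q_h}(-m))=0$, and $\HH^1(E|_{Q_h}(-m))$ embeds into
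$\HH^1(\cI_{Z,Q_h}(-m))=\HH^0(\cO_Z(-m))$. We obtain exact sequences
\begin{equation}\label{rm}
0\longrightarrow\HH^1(E(-m-1))\overset{h}{\longrightarrow}\HH^1(E(-m))
\overset{r_m}{\longrightarrow}\HH^0(\cO_Z(-m)),
\end{equation}
where the maps $r_m$ commute with multiplication by forms. Let
$\xi_h\in\HH^1(E(-1))$ be the obstruction to lifting $s_h$ to $Q$. Then
$h\xi_h=0$, and $\xi_h\neq0$ because $\HH^0(E)=0$. Since $\HH^1(E(-m))=0$ for
$m\gg0$, it follows from \eqref{rm} that $Z\neq\emptyset$.

Finally, let $x\in H$ be the point such that $x^\vee$ is the tangent hyperplane
to $\Sigma$ at $h$. The tangent vectors $v\in\mathrm{T}_hU$ are linear forms,
and their restrictions to $H$ are exactly the linear forms vanishing at $x$.

\begin{prop}\label{P:collinear}
For some $h\in U$, the section $\eta:=r_1(\xi_h)$ generates $\cO_Z(-1)$, and
$Z$ is a subscheme of $M\setminus\{x\}$ for a line $M\subset H$ through $x$.
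\end{prop}

\begin{proof}
Cover $Q$ by affine open sets $V_i$ and lift $s$ to sections $s_i$ of $E$ on
$V_i\times U$. Then $s_j-s_i=h\rho_{ij}$, and for fixed $h$ the cocycle
$(\rho_{ij})$ represents $\xi_h$. Differentiating in a direction
$v\in\mathrm{T}_hU$ and restricting to $Q_h$, we find
$\partial_vs_j-\partial_vs_i=v\rho_{ij}$. As $\HH^1(\cO_{Q_h}(-1))=0$, we can
write $s_h\wedge\rho_{ij}=f_j-f_i$, and the restrictions $f_i|_Z$ glue to
$\eta$. The functions $vf_i-s_h\wedge\partial_vs_i$ agree on the overlaps, so
they define a constant, linear in $v$:
\begin{equation}\label{alpha}
vf_i-s_h\wedge\partial_vs_i=\alpha_h(v)\in\CC .
\end{equation}
On $Z$ this reads $v\eta=\alpha_h(v)$. If $\alpha_h(v)\neq0$ for some $v$, then
neither $v$ nor $\eta$ has a zero on $Z$. So $x\notin Z$, and the
2-dimensional space $\ker\alpha_h$ vanishes on $Z$ and cuts out the line $M$.
It remains to exclude the possibility that $\alpha_h=0$ for all $h\in U$.

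We first check that $X\times_QX$ is irreducible. It is cut out by two equations
in $Q\times U\times U$, so its components have dimension $\geq7$. Its part over
the diagonal of $U\times U$ has dimension 5, and its other fibres are the
conics $Q_h\cap H'$. So every component dominates $U\times U$, and it suffices
to see that the general such conic is smooth. The singular hyperplane sections
of $Q_h$ form an irreducible hypersurface of $\PP^{4\vee}$ which determines
$h$, and which therefore differs from $\Sigma$ for general $h$, as required.

Now suppose that all $\alpha_h$ vanish. The tangent vectors at $(y,h)$ to the
fibre of $X\to Q$ are the $v$ with $v(y)=0$, and for these \eqref{alpha} gives
$s_h(y)\wedge\partial_vs_i(y)=0$. Near a general point of $X$, the line
$\CC s_h(y)\subset E_y$ is thus constant along the fibres of $X\to Q$. So
$s_h(y)\wedge s_{h'}(y)$ vanishes on a non-empty classical open subset of
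$X\times_QX$, hence everywhere. The line $\CC s_h(y)$ then depends only on $y$,
and defines a morphism $\cO_Q(a)\to E$ vanishing at most on a curve. For
general $h\in U$ the surface $Q_h$ contains no component of this curve, so
$\cO_Q(a)$ and $s_h$ give the same subbundle of $E|_{Q_h}$ outside a finite
set. Hence $a=0$, which contradicts $\HH^0(E)=0$.
\end{proof}

\subsection{Identification of the bundle}
Together with Proposition~\ref{P:odd}, the following statement proves
Theorem~\ref{T:main}.

\begin{prop}\label{P:even}
If $c_1=0$, then $E$ and $\Sigma$ are as in Theorem~\ref{T:main}\emph{(i)}.
\end{prop}

\begin{proof}
Take $h$ as in Proposition~\ref{P:collinear}. If $M\subset Q$, then $s_h|_M$
has exactly $c_2$ zeros, so $E|_M\simeq\cO_M(c_2)\oplus\cO_M(-c_2)$. But $M$
meets all the lines of some ruling of $Q_h$, and this contradicts
Lemma~\ref{L:jump}. Thus $M\not\subset Q$, and $0<c_2\leq2$. By \eqref{rm},
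Serre duality and Riemann--Roch,
\[
\operatorname{rk}r_1=\hh^1(E(-1))-\hh^1(E(-2))=-\chi(E(-1))=c_2/2 .
\]
It follows that $c_2=2$, that $Z=M\cap Q$, that $x\notin Q$, and that the image
of $r_1$ is $\CC\eta$.

As $Z$ has length 2, the forms of any positive degree restrict onto $\cO_Z$.
For $m\geq2$, the products of an element of the image of $r_m$ with the forms
of degree $m-1$ therefore make up an $\cO_Z$-submodule contained in $\CC\eta$.
This submodule is zero, since $\eta$ generates a module of length 2. So $r_m=0$
for all $m\geq2$, and \eqref{rm} gives $\HH^1(E(-2))=0$ and
$\HH^1(E(-1))=\CC\xi_h$.

Let $W$ be the space of linear forms $w$ with $w\xi_h=0$. It contains $U$,
because every $\xi_{h'}$ is a non-zero multiple of $\xi_h$. It does not contain
all linear forms, because $w\xi_h=0$ implies that $w\eta$ is constant on $Z$.
So $\Sigma=\PP(W)$ is a hyperplane, and hence $\Sigma=x^\vee$.

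Let $\cT$ be the pull-back of $\mathrm{T}_{\PP^3}(-1)$ by $\pi_x$. The fibre of
$\cT^*$ at $y$ is $W_y:=\{w\in W\mid w(y)=0\}$, and there are exact sequences
\begin{gather*}
0\longrightarrow\cO_Q(-1)\longrightarrow W^*\otimes\cO_Q\longrightarrow\cT
\longrightarrow0,\\
0\longrightarrow\cT(-1)\longrightarrow
{\textstyle\bigwedge^2}W^*\otimes\cO_Q\longrightarrow
{\textstyle\bigwedge^2}\cT\longrightarrow0 .
\end{gather*}
The first shows that $\HH^0(\cT(-1))=\HH^1(\cT(-1))=0$. Tensored with $E$, it
also shows that $\xi_h$, being killed by $W$, comes from a non-zero morphism
$\varphi:\cT^*\to E$. By the second,
$\HH^0(\bigwedge^2\cT)=\bigwedge^2W^*$, so there is a skew form $\omega$ on $W$
with
\[
\varphi_y(w)\wedge\varphi_y(w')=\omega(w,w')\qquad
\text{for all } y\in Q \text{ and } w,w'\in W_y .
\]
Wherever $\omega|_{W_y}\neq0$, the map $\varphi_y$ is onto and its kernel is
the radical of $\omega|_{W_y}$. If $\omega=0$, then $\varphi$ has rank 1 and
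factors through some $\cO_Q(a)$ with $a<0$, contrary to $\HH^0(\cT(-1))=0$. If
$\omega$ has rank 2, with radical $R$, then $E\simeq(W/R)\otimes\cO_Q$ outside
the conic cut out by $R$, hence everywhere, contrary to $\HH^0(E)=0$. So
$\omega$ is symplectic, and $\varphi$ identifies $E$ with the pull-back of its
null-correlation bundle.
\end{proof}

\begin{rmk}\label{R:reflexive}
The second theorem of \cite{CF11}, which is the case $\Sigma=Q^\vee$, is stated
there for reflexive sheaves $E$. The arguments above adapt as follows. One adds
to $J$ and to $\Gamma$ the curve in $\PP^3$ parametrizing the lines through the
finitely many singular points of $E$; a general cone $Q_h$ avoids these points.
If $c_1=-1$ and $E\not\simeq\cS$, the first paragraph of the proof of
Lemma~\ref{L:mult} shows that a general isotropic line meets $\Gamma$. This is
impossible, since the isotropic lines meeting a curve depend on only two
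parameters. If $c_1=0$, then $\HH^1(E(-m))$ still vanishes for $m\gg0$, and the
proof of Proposition~\ref{P:collinear} is unchanged. Now $x$ is the vertex of
$Q_h$, so $M$ lies on $Q_h$ and avoids the singular points of $E$. The proof of
Lemma~\ref{L:jump} applies to such a line and gives the contradiction.
\end{rmk}

\end{document}
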